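\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\K}{K}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ex}{{\textstyle\bigwedge}}

\begin{document}
\title[Kazhdan's orthogonality conjecture]
{An elementary proof of Kazhdan's orthogonality conjecture
for real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Mili\v ci\'c and Sun proved that the Euler--Poincar\'e pairing
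of two Harish-Chandra modules equals the elliptic pairing of their
characters. We give a short proof, for all groups of Harish-Chandra
class, based on the Koszul complex and a positivity estimate. It needs
no classification of representations and no Dirac operator.
\end{abstract}

\maketitle

\section*{Introduction}
For finite-dimensional representations $U$ and $V$ of a compact group,
Schur's orthogonality relations express $\dim\Hom(U,V)$ as the inner
product of the two characters. If the group is a connected Lie group,
Weyl's integral formula turns this inner product into an integral over
a maximal torus.

Both numbers have counterparts for Harish-Chandra modules of a real
reductive group $G_0$. The first becomes the alternating sum of the
dimensions of the $\Ext$ groups, called the homological (or
Euler--Poincar\'e) pairing. The second becomes an integral over a
compact Cartan subgroup, called the elliptic pairing, which
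Harish-Chandra computed for the discrete series \cite{ds2}. For
$p$-adic groups, the equality of the two pairings was conjectured by
Kazhdan \cite{kazhdan} and established by Schneider and Stuhler
\cite{schst} and by Bezrukavnikov \cite{bez}.

For real groups the equality is a theorem of Huang, Mili\v ci\'c and Sun
\cite{hms}. Their proof uses the geometric classification of
Harish-Chandra modules, the duality between localization and
cohomological induction, and the Osborne conjecture. A second route
passes through the pairing of Dirac indices. Renard \cite{renard} and
Huang \cite{huang} identified that pairing with the elliptic one, and
Barbasch, Pand\v zi\'c and Trapa \cite{bpt} identified it with the
homological one by a spectral sequence for standard modules. Both routes
depend on knowing a set of generators of the Grothendieck group.

If $U$ and $V$ are finite-dimensional, the theorem is easy. Let $K_0$
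be a maximal compact subgroup and $\fg=\fk\oplus\fp$ the complexified
Cartan decomposition. The Euler characteristic of the standard complex
for $\Ext$ is
$$
\int_{K_0}\overline{\Theta_U(k)}\,\Theta_V(k)\,
\det(1-\Ad(k)|_{\fp})\,dk,
$$
and Weyl's formula turns this into the elliptic pairing. As pointed out
in \cite{renard} and \cite{bpt}, such a calculation is only formal in
general, because the terms of the complex are infinite-dimensional.
Moreover, the characters of $U$ and $V$ as $K_0$-modules are then
distributions rather than functions.

In this note we make the calculation work for all modules. We filter
$U$ and weight the character of the $n$-th graded piece by $r^n$, where
$0\le r<1$. The sum is a continuous function $\chi_{U,r}$ on $K_0$. In
Section \ref{homological}, the Koszul complex shows that
$\det(1-r\Ad(k)|_\fp)\,\chi_{U,r}(k)$ is a polynomial in $r$, and that
its value at $r=1$ determines the homological pairing. The main
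observation, in Section \ref{calculation}, is that
$$
\int_{K_0}|\chi_{U,r}(k)|^2\det(1-r\Ad(k)|_\fp)\,dk
$$
is then also a polynomial in $r$. It therefore stays bounded as $r\to1$.
Since the integrand is nonnegative, this is an $L^2$ bound, and it allows
us to pass to the limit. In Section \ref{proof} we identify the limit of
$\chi_{U,r}$ with the character of $U$. Equal and unequal rank, connected
and disconnected groups, and all infinitesimal characters are covered by
the same argument. From representation theory we use only the standard
complex and the basic facts about characters stated in \ref{chars}.

We have not seen the $L^2$ bound elsewhere. The other ingredients have
precedents. Filtrations of Harish-Chandra modules are used as in
\cite{vogan}, and our truncation of the standard complex is the Spencer
resolution of the theory of $\mathcal D$-modules \cite{kashiwara}. The
resulting virtual character plays the part of the Euler--Poincar\'e
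function of \cite{schst}. The determinant weight occurs for Weyl groups in
\cite{reeder}, and a graded Euler--Poincar\'e pairing occurs for rational
Cherednik algebras in \cite{cdm}. The comparison of the $K_0$-character
with the global character is due to Harish-Chandra \cite{hc56} (see also
\cite[Sec.~2]{bpt}); we include its short proof.

\section{Elliptic pairing}
\label{elliptic}
\subsection{Groups and modules}
Throughout, $G_0$ is a group of Harish-Chandra class
\cite[Part II, Sec.~1]{var}. Thus $G_0$ has finitely many components,
its complexified Lie algebra $\fg$ is reductive, the derived group of its
identity component has finite center, and $\Ad(G_0)$ lies in the
connected complex group $\Int(\fg)$ of inner automorphisms. We fix a
maximal compact subgroup $K_0$, with Lie algebra $\fk_0$,
complexification $K$ and normalized Haar measure $dk$. Let
$\fg=\fk\oplus\fp$ be the complexified Cartan decomposition. Then
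$[\fp,\fp]\subset\fk$, and $K_0$ acts orthogonally on a real form of
$\fp$.

By a {\em Harish-Chandra module} we mean a $(\fg,K)$-module $V$ of finite
length. It is finitely generated and admissible: each irreducible
representation $\delta$ of $K_0$ has finite multiplicity $m_V(\delta)$ in
$V$. We write $\K(\fg,K)$ for the Grothendieck group of these modules.

\subsection{Characters and the elliptic pairing}
\label{chars}
We use the following two classical facts about an irreducible
Harish-Chandra module $V$.
\begin{enumerate}
\item[(C1)] $V$ is the module of $K_0$-finite vectors of a continuous
representation $\pi$ of $G_0$ on a Hilbert space, unitary on $K_0$, and
$m_V(\delta)\le\dim\delta$ for all $\delta$. (Embed $V$ in a principal
series representation \cite[Sec.~8]{cm}.)
\item[(C2)] The character $h\mapsto\tr\pi(h)$, $h\in C_c^\infty(G_0)$, is
given on the open set $G_0'$ of regular elements by a real analytic
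function $\Theta_V$ (\cite{hc56}, \cite[Part II]{var}).
\end{enumerate}
The definition of $\Theta_V$ extends to $\K(\fg,K)$ by additivity.

Suppose that $\rank G_0=\rank K_0$. Choose a maximal abelian subalgebra
$\ft_0$ of $\fk_0$. Its complexification $\ft$ is a Cartan subalgebra of
$\fg$, and its centralizer $T_0$ in $K_0$ is a compact Cartan subgroup of
$G_0$, possibly disconnected and nonabelian. Let $N(T_0)$ be the
normalizer of $T_0$ in $K_0$, let $[W_0]$ be the order of
$W_0=N(T_0)/T_0$, and let $dt$ be the normalized Haar measure of $T_0$.
Put
$$
D(t)=\det(1-\Ad(t)|_{\fg/\ft})=\prod_{\alpha}(1-e^\alpha(t)),
\qquad t\in T_0,
$$
the product being over all roots. The set $T_0'=T_0\cap G_0'$ is defined
by $D\neq0$, and its complement in $T_0$ has measure zero. The
{\em elliptic pairing} is
$$
\langle U\mid V\rangle_{ell}
=\frac1{[W_0]}\int_{T_0'}\Theta_U(t)\,\overline{\Theta_V(t)}\,D(t)\,dt .
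$$
(The absolute convergence of this integral is well known, and it also
follows from our proof.) If $\rank G_0>\rank K_0$, the elliptic pairing
is defined to be zero.

\subsection{Weyl integral formula}
For $0\le r\le1$ and $k\in K_0$ put
$$
\Delta_r(k)=\det(1-r\Ad(k)|_\fp),\qquad \Delta=\Delta_1,\qquad
\Omega=\{k\in K_0\mid\Delta(k)\neq0\}.
$$
Since $\Ad(k)$ is real orthogonal, $\Delta_r(k)=\prod|1-rz|$, where $z$
runs over its eigenvalues on $\fp$. For $|z|=1$ we have
$|1-z|\le|1-rz|+(1-r)\le2|1-rz|$. Hence
\begin{equation}
\label{ineq}
\Delta_r>0\quad\text{and}\quad 0\le\Delta\le2^{\dim\fp}\Delta_r
\qquad\text{for }0\le r<1.
\end{equation}

The next lemma is Weyl's formula. We recall the argument because $K_0$
may be disconnected.

\begin{lem}
\label{weyl}
If $\rank G_0>\rank K_0$, then $\Omega$ is empty. If the ranks are equal,
then $T_0'\subset\Omega$, and every $K_0$-conjugation invariant function
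$f\in L^1(\Omega,\Delta\,dk)$ satisfies
$$
\int_\Omega f(k)\Delta(k)\,dk=\frac1{[W_0]}\int_{T_0'}f(t)D(t)\,dt .
$$
\end{lem}

\begin{proof}
Let $k\in\Omega$. The semisimple element $\Ad(k)$ lies in a maximal torus
of $\Int(\fg)$, so its algebra of fixed points in $\fg$ has the same rank
as $\fg$. This algebra is contained in $\fk$, because $\Delta(k)\ne0$.
Hence $k$ centralizes an abelian subalgebra of $\fk_0$ of dimension
$\rank\fg$. So the ranks are equal, and $k$ is conjugate in $K_0$ to an
element of $T_0$.

Now assume that the ranks are equal. On $T_0$ we have $D=J\Delta$, where
$J(t)=\det(1-\Ad(t)|_{\fk/\ft})\geq0$. In particular
$T_0'\subset\Omega$. Let $T_0$ act on itself by conjugation, and consider
$$
K_0\times_{T_0}T_0\longrightarrow K_0,\qquad [x,t]\longmapsto xtx^{-1}.
$$
For the measures defined by a bi-invariant metric on $K_0$, both spaces
have volume $\vol(K_0/T_0)\vol(T_0)$, and the Jacobian of the map is
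$J(t)$. By the first paragraph, the conjugates of $T_0'$ fill $\Omega$ up
to a null set. Each $t\in T_0'$ has exactly $[W_0]$ preimages. Indeed,
$\ft$ is the algebra of fixed points of $\Ad(t)$, so $xsx^{-1}=t$ with
$s\in T_0$ forces $x\in N(T_0)$. The lemma follows by change of variables.
\end{proof}

\section{Homological pairing}
\label{homological}
\subsection{The standard complex}
For Harish-Chandra modules $U$ and $V$, the groups $\Ext^i_{(\fg,K)}(U,V)$
are the cohomology groups of the complex
$C^i=\Hom_K(\ex^i\fp\otimes U,V)$ (\cite[Ch.~I]{bw}, \cite[II.7]{kv}).
Since $[\fp,\fp]\subset\fk$, its differential is
\begin{equation}
\label{diff}
(d\omega)(\xi\otimes u)
=\sum_{j=1}^i(-1)^{j-1}x_j\,\omega(\xi_j\otimes u)
+\sum_{j=1}^i(-1)^{j}\omega(\xi_j\otimes x_ju).
\end{equation}
Here $\omega\in C^{i-1}$, $\xi=x_1\wedge\dots\wedge x_i$, and $\xi_j$ is
$\xi$ with the factor $x_j$ omitted. The cohomology is finite-dimensional,
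as we shall see again in the proof of \ref{trunc}. The
{\em homological pairing}
$$
\langle U\mid V\rangle_{(\fg,K)}=\sum_i(-1)^i\dim\Ext^i_{(\fg,K)}(U,V)
$$
is biadditive by the long exact sequences, so it is defined on
$\K(\fg,K)$.

\subsection{Graded characters}
We write $\chi(E)$ for the character of a finite-dimensional
representation $E$ of $K_0$. A {\em representative function} on $K_0$ is
a linear combination of matrix coefficients of such representations. For
a representative function $\varphi$ and a Harish-Chandra module $U$, the
sum
$$
\tau_U(\varphi)=\sum_\delta m_U(\delta)\int_{K_0}\varphi\,\chi(\delta)\,dk
$$
has finitely many nonzero terms. By Schur orthogonality,
$\dim\Hom_K(E,U)=\tau_U\bigl(\overline{\chi(E)}\bigr)$.

For each $U$ we choose a finite-dimensional $K$-stable generating subspace
$F_0U$. We put $F_{n+1}U=F_nU+\fp F_nU$ for $n\geq0$, and $F_nU=0$ for
$n<0$. These subspaces are $K$-stable and exhaust $U$. Let
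$\Gr_nU=F_nU/F_{n-1}U$. Since $[\fp,\fp]\subset\fk$, the sum
$\Gr U=\bigoplus_n\Gr_nU$ is a graded module over the symmetric algebra
$S(\fp)$, generated by $\Gr_0U$. In particular $\dim\Gr_nU$ grows at most
polynomially, and
$$
\chi_{U,r}=\sum_{n\ge0}r^n\chi(\Gr_nU),\qquad 0\le r<1,
$$
converges uniformly on $K_0$.

The part of degree $n$ of the Koszul complex of $\Gr U$ is the complex of
finite-dimensional $K$-modules
$$
A_n:\qquad\cdots\longrightarrow\ex^2\fp\otimes\Gr_{n-2}U\longrightarrow
\fp\otimes\Gr_{n-1}U\longrightarrow\Gr_nU\longrightarrow0,
$$
with differential
$\partial(\xi\otimes u)=\sum_j(-1)^j\xi_j\otimes x_ju$. Its Euler
characteristic is the virtual character
$a_n=\sum_i(-1)^i\chi(\ex^i\fp\otimes\Gr_{n-i}U)$.

\begin{lem}
\label{poly}
Let $U$ be a Harish-Chandra module.
\begin{enumerate}
\item[(i)] There is an $N$ such that $A_n$ is exact for $n\ge N$, and
$$
\Delta_r\,\chi_{U,r}=\sum_{n<N}r^na_n,\qquad 0\le r<1.
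$$
\item[(ii)] For a representative function $\varphi$, the integral
$\int_{K_0}\varphi\,\chi_{U,r}\,dk$ is a polynomial in $r$, whose value at
$r=1$ is $\tau_U(\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sum $\bigoplus_nA_n$ is a bounded complex of finitely generated
$S(\fp)$-modules, so its homology is finitely generated. Every $x\in\fp$
acts by zero on the homology, since exterior multiplication by $-x$ is a
homotopy. Hence the homology is finite-dimensional, and $A_n$ is exact for
large $n$. For these $n$ we have $a_n=0$. The formula follows on
multiplying $\chi_{U,r}$ by $\Delta_r=\sum_i(-r)^i\chi(\ex^i\fp)$.

(ii) Only finitely many $\delta$ satisfy
$\int\varphi\,\chi(\delta)\,dk\ne0$. The multiplicities of each $\delta$
in the spaces $\Gr_nU$ add up to the finite number $m_U(\delta)$.
\end{proof}

We put
$$
P_{U,r}=\sum_{n<N}r^na_n\quad(0\le r\le1),\qquad P_U=P_{U,1}.
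$$
Thus $P_U$ is a virtual character of $K_0$, and $P_{U,r}\to P_U$ uniformly
as $r\to1$.

\subsection{Truncation of the standard complex}

\begin{pro}
\label{trunc}
For any Harish-Chandra modules $U$ and $V$ we have
$$
\langle U\mid V\rangle_{(\fg,K)}=\tau_V(\overline{P_U})
=\lim_{r\to1}\int_{K_0}\overline{P_U}\,\chi_{V,r}\,dk .
$$
\end{pro}

\begin{proof}
Let $C_n^i\subset C^i$ consist of the cochains which vanish on
$\ex^i\fp\otimes F_{n-i-1}U$. Then $C=C_0\supset C_1\supset\cdots$. If
$\omega\in C_n^{i-1}$ and $u\in F_{n-i}U$, the first sum in \eqref{diff}
vanishes, and the second is $\omega$ evaluated on the Koszul differential
of the class of $\xi\otimes u$. In particular both sums vanish for
$u\in F_{n-i-1}U$. So $C_n$ is a subcomplex. Since $K$-modules are
semisimple, restriction of cochains gives an isomorphism of complexes
$$
C_n/C_{n+1}\cong\Hom_K(A_n,V).
$$
This complex is finite-dimensional because $V$ is admissible, and its
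Euler characteristic is $\tau_V(\overline{a_n})$. It is exact for
$n\ge N$.

It follows that $C_N$ is exact. Indeed, given a cocycle $\omega\in C_N^i$,
we can successively choose $\eta_n\in C_n^{i-1}$, $n\ge N$, such that
$\omega-d(\eta_N+\dots+\eta_n)\in C_{n+1}^i$. On any given vector almost
all $\eta_n$ vanish, so $\eta=\sum_n\eta_n$ is a cochain in $C_N$, and
$d\eta=\omega$.

Therefore $C$ has the same cohomology as the finite-dimensional complex
$C/C_N$, whose Euler characteristic is
$\sum_{n<N}\tau_V(\overline{a_n})=\tau_V(\overline{P_U})$. The second
equality is \ref{poly}.(ii).
\end{proof}

\section{Calculation of the homological pairing}
\label{calculation}
\subsection{A positivity estimate}
Let $\mathcal H$ be the Hilbert space $L^2(\Omega,\Delta\,dk)$, which is
zero if $\Omega$ is empty. On $\Omega$ we define the continuous class
function $\theta_U=P_U/\Delta$.

\begin{lem}
\label{estimate}
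Let $U$ be a Harish-Chandra module.
\begin{enumerate}
\item[(i)] $P_U$ vanishes almost everywhere outside $\Omega$, and
$\theta_U\in\mathcal H$.
\item[(ii)] As $r\to1$, the functions $\chi_{U,r}$ converge to $\theta_U$
weakly in $\mathcal H$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le r<1$ we have $\Delta_r\chi_{U,r}=P_{U,r}$ by \ref{poly}.(i), so
$$
\int_{K_0}\frac{|P_{U,r}|^2}{\Delta_r}\,dk
=\int_{K_0}|\chi_{U,r}|^2\Delta_r\,dk
=\sum_{n<N}r^n\int_{K_0}\overline{a_n}\,\chi_{U,r}\,dk .
$$
By \ref{poly}.(ii) the right side is a polynomial in $r$. Hence all three
expressions are bounded by a constant $c$ independent of $r$.

As $r\to1$, the nonnegative integrand on the left tends to
$|\theta_U|^2\Delta$ on $\Omega$. It tends to $+\infty$ at every point
outside $\Omega$ where $P_U\ne0$. So (i) follows from Fatou's lemma.

By \eqref{ineq}, the bound on the middle integral gives
$\|\chi_{U,r}\|_{\mathcal H}^2\le2^{\dim\fp}c$. Moreover,
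$\chi_{U,r}=P_{U,r}/\Delta_r$ tends to $\theta_U$ uniformly on compact
subsets of $\Omega$. So this bounded family converges to $\theta_U$ when
tested against the dense subspace $C_c(\Omega)$ of $\mathcal H$. This
proves (ii).
\end{proof}

For example, let $U$ be an irreducible spherical principal series module
of $\mathrm{SL}(2,\mathbb R)$, with $F_0U$ the spherical line. Then
$\chi_{U,r}$ is the Poisson kernel $(1-r^2)/\Delta_r$. It tends to a
nonzero measure supported at $\pm1$, but its weak limit in $\mathcal H$ is
$\theta_U=0$.

\subsection{An integral formula}

\begin{pro}
\label{integral}
For any Harish-Chandra modules $U$ and $V$ we have
$$
\langle U\mid V\rangle_{(\fg,K)}
=\int_\Omega\overline{\theta_U}\,\theta_V\,\Delta\,dk,
$$
and the integral converges absolutely.
\end{pro}

\begin{proof}
By \ref{trunc} and \ref{estimate}.(i), the left side is the limit of
$\int_\Omega\overline{\theta_U}\,\chi_{V,r}\,\Delta\,dk$ as $r\to1$, and
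$\theta_U,\theta_V\in\mathcal H$. Apply \ref{estimate}.(ii) to $V$.
\end{proof}

\section{Proof of the orthogonality relations}
\label{proof}
\subsection{Comparison with the global character}

\begin{lem}
\label{compare}
If $V$ is an irreducible Harish-Chandra module, then $\theta_V=\Theta_V$
on $\Omega\cap G_0'$.
\end{lem}

\begin{proof}
Let $\pi$ be as in (C1). For $\varphi\in C^\infty(K_0)$, the operator
$\pi(\varphi)=\int_{K_0}\varphi(k)\pi(k)\,dk$ is the direct sum of the
operators $\delta(\varphi)$, each taken $m_V(\delta)\le\dim\delta$ times.
Its trace norm is therefore at most
$\sum_\delta\dim\delta\,\|\delta(\varphi)\|_1$. This is a continuous
seminorm on $C^\infty(K_0)$, by the rapid decay of Fourier coefficients.
So $\pi(\varphi)$ is of trace class, and $\varphi\mapsto\tr\pi(\varphi)$
is a distribution on $K_0$ extending $\tau_V$.

For a representative function $\varphi$, Lemma \ref{poly} gives
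$$
\tau_V(\Delta\varphi)
=\lim_{r\to1}\int_{K_0}\varphi\,\Delta_r\,\chi_{V,r}\,dk
=\int_{K_0}\varphi\,P_V\,dk,
$$
where we apply \ref{poly}.(ii) to each coefficient of the polynomial
$\varphi\Delta_r$. By density,
$\tr\pi(\Delta\varphi)=\int\varphi P_V\,dk$ for all
$\varphi\in C^\infty(K_0)$. Hence our distribution is given on $\Omega$ by
the function $\theta_V$.

It remains to see that it is given by $\Theta_V$ on $K_0\cap G_0'$. Let
$\varphi$ be supported in this open subset of $K_0$. Choose an open
neighborhood $O$ of $1$ in $G_0$ with $O\cdot\supp\varphi\subset G_0'$.
For $h\in C_c^\infty(O)$, the convolution $h*\varphi$ lies in
$C_c^\infty(G_0')$, so (C2) gives
$$
\int_Oh(g)\tr\bigl(\pi(g)\pi(\varphi)\bigr)\,dg=\tr\pi(h*\varphi)
=\int_Oh(g)\int_{K_0}\Theta_V(gk)\varphi(k)\,dk\,dg .
$$
The function $g\mapsto\tr(\pi(g)\pi(\varphi))$ is continuous, since
$\pi(\varphi)$ is of trace class and $\pi$ is strongly continuous and
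locally bounded. The inner integral on the right is also continuous on
$O$. So the two functions agree on $O$, and at $g=1$ we obtain
$\tr\pi(\varphi)=\int_{K_0}\Theta_V\varphi\,dk$.
\end{proof}

\subsection{Equality of the pairings}

\begin{thm}[Huang--Mili\v ci\'c--Sun]
Let $G_0$ be a group of Harish-Chandra class. Then
$\langle U\mid V\rangle_{(\fg,K)}=\langle U\mid V\rangle_{ell}$ for all
$U$ and $V$ in $\K(\fg,K)$.
\end{thm}

\begin{proof}
By biadditivity we may take $U$ and $V$ to be irreducible modules. If
$\rank G_0>\rank K_0$, then $\Omega$ is empty by \ref{weyl}, so the
homological pairing is zero by \ref{integral}, as required.

If the ranks are equal, then \ref{integral}, \ref{weyl} and \ref{compare}
give
$$
\langle U\mid V\rangle_{(\fg,K)}
=\int_\Omega\overline{\theta_U}\,\theta_V\,\Delta\,dk
=\frac1{[W_0]}\int_{T_0'}\overline{\Theta_U(t)}\,\Theta_V(t)\,D(t)\,dt .
$$
The left side is an integer and $D$ is real. Taking complex conjugates, we
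obtain $\langle U\mid V\rangle_{(\fg,K)}=\langle U\mid V\rangle_{ell}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bpt}
D.~Barbasch, P.~Pand\v zi\'c and P.~Trapa, \emph{Dirac index and twisted
characters}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1701--1733.

\bibitem{bez}
R.~Bezrukavnikov, \emph{Homological properties of representations of
$p$-adic groups related to geometry of the group at infinity}, Ph.D.
thesis, Tel Aviv University, 1998.

\bibitem{bw}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups,
and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{cm}
W.~Casselman and D.~Mili\v ci\'c, \emph{Asymptotic behavior of matrix
coefficients of admissible representations}, Duke Math. J. \textbf{49}
(1982), 869--930.

\bibitem{cdm}
D.~Ciubotaru and M.~De Martino, \emph{Dirac induction for rational
Cherednik algebras}, arXiv:1710.06847.

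\bibitem{hc56}
Harish-Chandra, \emph{The characters of semisimple Lie groups}, Trans.
Amer. Math. Soc. \textbf{83} (1956), 98--163.

\bibitem{ds2}
Harish-Chandra, \emph{Discrete series for semisimple Lie groups II}, Acta
Math. \textbf{116} (1966), 1--111.

\bibitem{huang}
J.-S.~Huang, \emph{Dirac cohomology, elliptic representations and
endoscopy}, arXiv:1511.07618.

\bibitem{hms}
J.-S.~Huang, D.~Mili\v ci\'c and B.~Sun, \emph{Kazhdan's orthogonality
conjecture for real reductive groups}, arXiv:1509.01755; published as
\emph{Harish-Chandra's orthogonality relations for admissible
representations}, J. Eur. Math. Soc. \textbf{22} (2020), 1095--1113.

\bibitem{kashiwara}
M.~Kashiwara, \emph{Algebraic study of systems of partial differential
equations}, M\'em. Soc. Math. France \textbf{63} (1995).

\bibitem{kazhdan}
D.~Kazhdan, \emph{Cuspidal geometry of $p$-adic groups}, J. Analyse Math.
\textbf{47} (1986), 1--36.

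\bibitem{kv}
A.~W.~Knapp and D.~A.~Vogan, \emph{Cohomological induction and unitary
representations}, Princeton Univ. Press, 1995.

\bibitem{reeder}
M.~Reeder, \emph{Euler--Poincar\'e pairings and elliptic representations
of Weyl groups and $p$-adic groups}, Compositio Math. \textbf{129} (2001),
149--181.

\bibitem{renard}
D.~Renard, \emph{Euler--Poincar\'e pairing, Dirac index and elliptic
pairing for Harish-Chandra modules}, J. \'Ec. polytech. Math. \textbf{3}
(2016), 209--229.

\bibitem{schst}
P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on
the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997),
97--191.

\bibitem{var}
V.~S.~Varadarajan, \emph{Harmonic analysis on real reductive groups},
Lecture Notes in Math. \textbf{576}, Springer, 1977.

\bibitem{vogan}
D.~A.~Vogan, \emph{Associated varieties and unipotent representations},
Harmonic analysis on reductive groups, Progr. Math. \textbf{101},
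Birkh\"auser, 1991, 315--388.

\end{thebibliography}

\end{document}
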